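\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newtheorem*{PropertyA}{Property A}
\newtheorem*{PropertyB}{Property B}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\hb}{\hat b}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks

\begin{document}

\title[Targeting with Nonnegative Actions]{Targeting Interventions in Networks\\ with Nonnegative Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planner with a quadratic budget changes the private returns of the players of a network game. Whom should she target if actions cannot be negative? The principal component characterization of Galeotti, Golub and Goyal answers this question for small budgets. We extend it to every budget and study who is active at the optimum. In investment games with moderate strategic substitutes, the problem reduces to a convex program up to a critical budget and is NP-hard arbitrarily close above it. Beyond a second budget, which is explicit and sharp, the planner subsidizes a maximum-weight independent set and taxes nobody. The last principal component, which is optimal in the large-budget limit when actions are unrestricted, then loses half of the attainable welfare on every connected bipartite network.
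\end{abstract}

\maketitle

\section{Introduction}

Effort, output and contributions to a public good cannot be negative. When such actions spill over through a network, a policy that encourages some agents may lead others to stop acting altogether. This paper asks how a utilitarian planner should target incentives once she takes this into account.

The setting is that of Galeotti, Golub and Goyal (2020), henceforth GGG. Each agent's best response is her standalone marginal return plus a multiple of her neighbors' actions. The planner changes the standalone returns at a quadratic cost, subject to a budget. GGG's Theorem 1 expresses the optimal intervention in the principal components of the network. Under strategic substitutes, a large budget is spent almost entirely on the last component. That component has entries of both signs, so much of the resulting welfare comes from large negative actions. GGG note that, with nonnegative actions, their analysis applies as long as the status quo is interior and the budget is small enough.

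Corners change the planner's problem in an essential way. An agent who has dropped out no longer passes on spillovers, and keeping her out may cost nothing. The equilibrium is then only piecewise linear in the intervention, with one piece for each set of active agents. In effect, the planner chooses a subnetwork as well as a direction within it.

Our approach is to optimize over action profiles, charging each profile the least cost of inducing it. This cost is discontinuous. We show, however, that the planner's Lagrangian is the sum of a smooth function and a nonnegative remainder, and that the remainder vanishes at the minimizer of the smooth function if crowding out is moderate. The smooth function is convex whenever the shadow price of the budget exceeds the largest network multiplier.

Theorem \ref{t:general} extends GGG's characterization to all budgets, all directed networks with a spectral radius bound, and any set of constrained agents. It contains their theorem as the case in which no one is constrained. Our main results then determine the active set in the investment game with strategic substitutes. Theorem \ref{t:small} solves the problem up to a critical budget $C_0$ under moderate crowding out, and Corollary \ref{c:range} finds the exact range in which GGG's solution remains optimal. Theorem \ref{t:large} gives the optimum in closed form above a sharp threshold $\bar C$. Proposition \ref{p:all} locates optimal welfare at every budget, with an error term whose constant is best possible. One might hope for an exact, efficiently computable solution at every budget. Theorem \ref{t:hard} rules this out unless $\mathrm P=\mathrm{NP}$: neither the bound $C_0$ nor the condition on crowding out can be removed. Proposition \ref{p:other} treats complements and public goods.

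The closest work is GGG, whose supplement relaxes symmetry, the form of welfare and the form of costs. Their method has since been carried to graphon games (Parise and Ozdaglar, 2023), to dynamic games (Neuman and Tuschmann, 2025), and to joint interventions on returns and links (Kor, Liu, Zenou and Zhou, 2022). The spectral formulas in this literature rest on a linear map from incentives to actions, and we know of no earlier solution of GGG's problem with corner equilibria. The unrestricted problem is a trust-region problem (Mor\'e and Sorensen, 1983). Theorem \ref{t:general} uses standard optimality conditions, and its last part parallels the analysis of local solutions in Mart\'{\i}nez (1994). Bramoull\'e, Kranton and D'Amours (2014) identified the role of the lowest eigenvalue in games with corners. Independent sets describe the specialized equilibria of games with perfect substitutes (Bramoull\'e and Kranton, 2007), and the largest ones maximize total equilibrium effort (Pandit and Kulkarni, 2018). Here they arise as the planner's choice, although substitution may be arbitrarily weak and equilibrium is unique. The proof uses an argument of Motzkin and Straus (1965).

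Section \ref{s:model} states the problem and Section \ref{s:pc} develops the tools. Section \ref{s:opt} contains the main results. Section \ref{s:other} covers the remaining games and Section \ref{s:end} concludes. Proofs are in Appendix \ref{s:proofs}.

\section{The model}\label{s:model}

The set of individuals is $\cN=\{1,\dots,n\}$. Those in a subset $\cN_+$ choose $a_i\ge0$, and the others choose $a_i\in\R$. We call such profiles \emph{admissible}. The network is a matrix $G$ with $g_{ij}\ge0$ and $g_{ii}=0$. Given standalone marginal returns $b\in\R^n$, best responses are
\[
a_i=(b+\beta Ga)_i\quad(i\notin\cN_+),\qquad a_i=\max\{0,(b+\beta Ga)_i\}\quad(i\in\cN_+).
\]
Actions are strategic complements if $\beta>0$ and strategic substitutes if $\beta<0$. Write
\[
B=|\beta|G,\qquad M=I-\beta G .
\]
Norms are Euclidean. Inequalities, absolute values, and the positive and negative parts $x_+,x_-\ge0$ of a vector are taken entrywise.

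\begin{assumption}\label{a:rad}
The spectral radius of $B$ is less than $1$.
\end{assumption}

The best-response map is then a contraction in the maximum norm weighted by $(I-B)^{-1}\one$. Hence there is a unique equilibrium $a^*(b)$, which is continuous and positively homogeneous in $b$. We keep GGG's condition on welfare, with the constant normalized.

\begin{PropertyA}
Equilibrium welfare is $w\|a^*(b)\|^2$, where $w\in\{1,-1\}$.
\end{PropertyA}

\begin{example}[The investment game]
Let $U_i=a_i(b+\beta Ga)_i-a_i^2/2$. Equilibrium utility is $a_i^2/2$, whether or not $i$ is at a corner. So $w=1$.
\end{example}

\begin{example}[Local public good]
Let $U_i=-(\tau-x_i)_+^2/2-a_i^2/2$, where $x_i=\tilde b_i+a_i+\tilde\beta(Ga)_i$ is the amount available to $i$ and $\tau$ is a satiation level. Best responses are as above with $\cN_+=\cN$, $b_i=(\tau-\tilde b_i)/2$ and $\beta=-\tilde\beta/2$. Equilibrium utility is $-a_i^2$, so $w=-1$.
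\end{example}

Starting from a status quo $\hb$, the planner chooses an intervention $y$ to solve
\begin{equation}\tag{IT}
V(C)=\max\big\{\,w\|a^*(\hb+y)\|^2:\ \|y\|^2\le C\,\big\}.
\end{equation}
GGG study the \emph{unrestricted problem}, in which $\cN_+=\emptyset$. We denote its value by $V^u(C)$.

\begin{assumption}\label{a:nontriv}
$C>0$ and $V(C)\ne0$.
\end{assumption}

Assumptions \ref{a:rad} and \ref{a:nontriv} and Property A are maintained throughout. Fact \ref{f:cost} and Theorem \ref{t:general} need nothing else. All other results concern the following leading case.

\begin{assumption}\label{a:lead}
$\cN_+=\cN$, the matrix $B$ is symmetric and nonzero, and $\hb>0$.
\end{assumption}

Some results also require crowding out to be moderate, and say so explicitly.

\begin{PropertyB}
$B\hb\le\hb$.
\end{PropertyB}

Under substitutes, this says that no one would want a negative action if each neighbor $j$ chose $\hb_j$. With equal returns and unweighted links, it says that $|\beta|$ times the largest degree is at most $1$. If the network is also regular, it follows from Assumption \ref{a:rad}.

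\section{Principal components at a corner}\label{s:pc}

Fix an admissible profile $a$. Call $i$ \emph{active} if $a_i>0$ or $i\notin\cN_+$. Borrowing terms from the theory of entry, call an inactive $i$ \emph{deterred} if $(Ma)_i\le\hb_i$ and \emph{blockaded} if $(Ma)_i>\hb_i$. The profile is the equilibrium after intervention $y$ exactly when $y\le Ma-\hb$, with equality for active individuals. This gives:

\begin{fact}\label{f:cost}
The unique cheapest intervention inducing $a$ is
\[
y_i(a)=\begin{cases}(Ma-\hb)_i&\text{if $i$ is active or deterred},\\0&\text{if $i$ is blockaded}.\end{cases}
\]
With $K(a)=\|y(a)\|^2$, problem (IT) is to maximize $w\|a\|^2$ over admissible $a$ with $K(a)\le C$.
\end{fact}

Note that $K(a)\le\|Ma-\hb\|^2$, and that $K$ jumps when a blockaded individual becomes active.

Let $S$ be the set of active individuals, $T$ the set of deterred ones, and $R=S\cup T$. Let $H$ be the submatrix of $M$ with rows $R$ and columns $S$. It has full column rank, because its block with rows $S$ is invertible by Assumption \ref{a:rad}. The \emph{principal components at $a$} are orthonormal eigenvectors $v^1,\dots,v^{|R|}$ of $HH^\tr$, extended by zeros to $\R^n$. We write their eigenvalues as $1/\tilde\alpha_\ell$ for $\ell\le|S|$; the remaining eigenvalues are zero.

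When $G$ is symmetric, let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues, $u^1,\dots,u^n$ corresponding orthonormal eigenvectors, and $\alpha_\ell=(1-\beta\lambda_\ell)^{-2}$. If everyone is active, we may take $v^\ell=u^\ell$ and $\tilde\alpha_\ell=\alpha_\ell$. These are GGG's components and multipliers. Cosine similarity is denoted by $\rho(x,y)=x\cdot y/(\|x\|\|y\|)$.

\subsection{Smoothing the Lagrangian}

For $\kappa>0$, let $L_\kappa(a)=K(a)-\kappa^2\|a\|^2$ for $a\ge0$. If $w=1$, any minimizer of $L_\kappa$ is optimal for the budget that it uses. For $a\in\R^n$ define
\[
z(a)=\hb-(M-\kappa I)a,\qquad
F_\kappa(a)=2\kappa\,a^\tr(M-\kappa I)a-2\kappa\,\hb\cdot a+\|z(a)_+\|^2 .
\]
The function $F_\kappa$ is continuously differentiable. It is convex if $M-\kappa I$ is positive semidefinite.

\begin{lemma}\label{l:id}
For all $a\in\R^n$, $F_\kappa(a)=\|Ma-\hb\|^2-\kappa^2\|a\|^2-\|z(a)_-\|^2$. For all $a\ge0$,
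\[
L_\kappa(a)=F_\kappa(a)+\sum_{i:\,a_i>0}\big(z_i(a)\big)_-^2 .
\]
\end{lemma}

\section{Optimal interventions}\label{s:opt}

We first describe the optimum in terms of the principal components at the equilibrium it induces.

\begin{theorem}\label{t:general}
Let $y^*$ solve (IT), let $a^*$ be the resulting equilibrium, and define $S,T,v^\ell,\tilde\alpha_\ell$ at $a^*$. There is a shadow price $\mu>0$ such that:
\begin{itemize}
\item[1.] The budget is exhausted and $y^*=y(a^*)$. Every deterred $j$ has $\beta(G^\tr y^*)_j\le y^*_j\le0$.
\item[2.] We have $y^*\cdot v^\ell=-\hb\cdot v^\ell$ for $\ell>|S|$, and
\begin{equation}\label{e:main}
(\mu-w\tilde\alpha_\ell)\,y^*\cdot v^\ell=w\tilde\alpha_\ell\,\hb\cdot v^\ell\qquad\text{for }\ell\le|S|.
\end{equation}
\item[3.] The inequality $\mu\ge w\tilde\alpha_\ell$ holds for all but at most one $\ell\le|S|$. It holds for all $\ell$ if $\cN_+=\emptyset$.
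\end{itemize}
The exception in part 3 can occur, even when everyone is active.
\end{theorem}

Where the denominators are nonzero, (\ref{e:main}) reads
\[
\rho(y^*,v^\ell)\ \propto\ \rho(\hb,v^\ell)\,\frac{w\tilde\alpha_\ell}{\mu-w\tilde\alpha_\ell}.
\]
Suppose $\cN_+=\emptyset$, $G$ is symmetric, and $\hb\cdot u^\ell\neq0$ for all $\ell$, as in GGG's proof. Then all denominators are positive, and we recover their Theorem 1. Nonnegativity makes two differences. The components are those of the rectangular matrix $H$. And the planner may move one component \emph{against} the status quo, because the opposite direction reaches a corner too soon.

The conditions in Theorem \ref{t:general} are necessary, but they do not say who is active. In the rest of this section we study that question under Assumption \ref{a:lead}, with
\[
\beta<0\quad\text{and}\quad w=1 .
\]
Thus $M=I+B$. Its least eigenvalue is $\kappa_0=\alpha_n^{-1/2}$, which lies in $(0,1)$ because $B$ is nonzero and has trace zero.

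\subsection{Small and large budgets}

For $0<\kappa<\kappa_0$, the function $F_\kappa$ is strongly convex. Let $a(\kappa)$ be its unique minimizer over $a\ge0$, and let $C(\kappa)=K(a(\kappa))$.

\begin{theorem}\label{t:small}
Suppose Property B holds. Then $C(\kappa)$ increases continuously and strictly from $0$ to a limit $C_0$ satisfying
\[
\Big(\frac{\alpha_1}{\alpha_n-\alpha_1}\Big)^2\|\hb\|^2\ \le\ C_0\ \le\ \frac{\|\hb\|^2}{(\sqrt{\alpha_n}-1)^2}.
\]
At budget $C(\kappa)$, the unique optimal intervention is $y(a(\kappa))$, and the shadow price is $\kappa^{-2}$.
\end{theorem}

So below $C_0$, a convex program decides who is active, who is deterred and who is blockaded. The reason is that its first-order conditions force $z_i>0$ for every active $i$, which removes the remainder in Lemma \ref{l:id}. At $C_0$ the shadow price reaches $\alpha_n$. In the unrestricted problem, this generically happens only as $C\to\infty$.

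The same convexity tells us exactly when GGG's solution survives.

\begin{corollary}\label{c:range}
Suppose Property B holds. For every $C>0$ we have $V(C)\le V^u(C)$. Equality holds if and only if some solution of the unrestricted problem has nonnegative actions. In that case, those solutions are exactly the solutions of (IT).
\end{corollary}

For large budgets, Property B is not needed. A set $S$ is \emph{independent} if no two of its members are linked. Let $\hb_S$ equal $\hb$ on $S$ and zero elsewhere, and put
\[
\omega=\max_{S\text{ independent}}\|\hb_S\|,\qquad \gamma=\min\{B_{ij}:B_{ij}>0\},\qquad \bar C=\omega^2\Big(\frac1\gamma-1\Big)^2 .
\]
The sets attaining $\omega$ are the maximum-weight independent sets for the weights $\hb_i^2$.

\begin{theorem}\label{t:large}
If $C\ge\bar C$, the optimal interventions are exactly
\[
y^*=\sqrt C\,\hb_S/\omega,\qquad S\text{ a maximum-weight independent set}.
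\]
The active individuals are those in $S$, and $V(C)=(\sqrt C+\omega)^2$. The threshold is sharp for every $\gamma\in(0,1)$: for two linked individuals with equal returns, this formula for $V(C)$ fails at all budgets slightly below $\bar C$.
\end{theorem}

This solution is exact at finite budgets and involves no spectral gap. The subsidized individuals do not crowd one another out, and their actions keep everyone else out at no cost. In the unrestricted problem $V^u(C)/C\to\alpha_n>1$, whereas here $V(C)/C\to1$. The limiting amplification under substitutes is therefore due entirely to negative actions.

\begin{corollary}\label{c:half}
If $C\ge\bar C$, then $\sum_\ell\lambda_\ell\,\rho(y^*,u^\ell)^2=0$. If the network is connected and bipartite, the welfare from either intervention $\pm\sqrt C\,u^n$, divided by $V(C)$, tends to $1/2$ as $C\to\infty$.
\end{corollary}

\subsection{Intermediate budgets}

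The last principal component minimizes $x^\tr Bx$ over unit vectors. Its counterpart here is the maximizer in
\[
\Gamma(C)=\max_{x\ge0,\ \|x\|=1}\ \frac{\sqrt C+\hb\cdot x}{1+x^\tr Bx}.
\]

\begin{proposition}\label{p:all}
For every $C>0$,
\[
V(C)\ \le\ \Gamma(C)^2\ \le\ V\big(C+\tfrac14\|\hb\|^2\big).
\]
If $x$ attains $\Gamma(C)$, the profile $\Gamma(C)x$ costs at most $C+\frac14\|\hb\|^2$. The constant $\frac14$ cannot be lowered, even under Property B.
\end{proposition}

The numerator rewards alignment with the status quo, and the denominator penalizes links among active individuals. The budget lost by following this rule is bounded independently of the network, of $\beta$ and of $C$. In some networks the whole path can be found exactly.

\begin{example}[Regular bipartite networks]\label{x:bip}
Let the network be bipartite, with $B\one=h\one$ and $\hb=\one$. GGG's circle with 14 nodes is an instance. At every budget, there is an optimum with a common action $p$ on one side and $q$ on the other. As $C$ grows, it passes through four phases.
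\begin{itemize}
\item[(i)] Both actions rise together from $1/(1+h)$ to $(1+h)/(4h)$. This phase ends at $C_0$.
\item[(ii)] The sum $p+q$ stays at $(1+h)/(2h)$ while $q$ falls to $0$.
\item[(iii)] With $q=0$, the action $p$ rises to $1/h$. The inactive side is deterred by a tax of $1-hp$.
\item[(iv)] For $p>1/h$, the inactive side is blockaded and nobody is taxed.
\end{itemize}
\end{example}

\subsection{When are optimal interventions computable?}

By \emph{computing} $V(C)$ we mean finding it within $2^{-k}$, given rational data and $k$ in unary.

\begin{theorem}\label{t:hard}
Fix any $\epsilon>0$.
\begin{itemize}
\item[1.] On instances with Property B and $C<C_0$, the value $V(C)$ can be computed in polynomial time.
\item[2.] On instances with Property B and $C\le(1+\epsilon)C_0$, computing it is NP-hard.
\item[3.] Without Property B, computing it is NP-hard even when $G$ is unweighted with degrees at most four, the spectral radius of $B$ is at most $\epsilon$, and $C\le\epsilon\|\hb\|^2$.
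\end{itemize}
\end{theorem}

Thus $C_0$ is the exact boundary of tractability in the worst case. For small $\epsilon$, the budgets in part 3 are far below the lower bound in Theorem \ref{t:small}. So weak spillovers and a small budget cannot replace Property B.

\section{Complements and public goods}\label{s:other}

Three combinations of the signs of $\beta$ and $w$ remain. We keep Assumption \ref{a:lead}. When $w=-1$, Assumption \ref{a:nontriv} means $0<C<K(0)=\|\hb\|^2$.

\begin{proposition}\label{p:other}
The following hold at every budget.
\begin{itemize}
\item[1.] If $\beta>0$ and $w=1$, then (IT) and the unrestricted problem have the same solutions.
\item[2.] If $\beta>0$ and $w=-1$, the optimal action profile is the point of least norm in the convex set $\{a\ge0:\|(\hb-Ma)_+\|^2\le C\}$.
\item[3.] If $\beta<0$, $w=-1$ and Property B holds, then (IT) and the unrestricted problem have the same unique solution, and $0<a^*<\hb$.
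\end{itemize}
\end{proposition}

Part 3 covers the local public good. There the planner could create free riders, but under Property B she never wants to, and GGG's formula holds over the whole range of budgets.

\section{Concluding remarks}\label{s:end}

Principal components continue to describe optimal interventions when actions are nonnegative, provided they are computed for the right set of individuals. In investment games with strategic substitutes, choosing that set is the main part of the problem. The choice is convex below $C_0$ under Property B, and it is a maximum-weight independent set above $\bar C$.

Two questions remain open. Between the thresholds we have necessary conditions, a sharp bound and a hardness result, but we have not found the best welfare ratio attainable in polynomial time. For the local public good without Property B, we have only Theorem \ref{t:general}.

\section*{References}
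\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bramoull\'e, Y., and R. Kranton (2007): ``Public goods in networks,'' \emph{Journal of Economic Theory}, 135, 478--494.

Bramoull\'e, Y., R. Kranton, and M. D'Amours (2014): ``Strategic interaction and networks,'' \emph{American Economic Review}, 104, 898--930.

Galeotti, A., B. Golub, and S. Goyal (2020): ``Targeting interventions in networks,'' \emph{Econometrica}, 88, 2445--2471; arXiv:1710.06026.

Garey, M. R., and D. S. Johnson (1979): \emph{Computers and Intractability}, Freeman.

Gibbons, L. E., D. W. Hearn, P. M. Pardalos, and M. V. Ramana (1997): ``Continuous characterizations of the maximum clique problem,'' \emph{Mathematics of Operations Research}, 22, 754--768.

Gonzalez, T. F. (1985): ``Clustering to minimize the maximum intercluster distance,'' \emph{Theoretical Computer Science}, 38, 293--306.

Kor, R., Y. Liu, Y. Zenou, and J. Zhou (2022): ``Welfare and distributional effects of joint intervention in networks,'' arXiv:2206.03863, revised version.

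Kozlov, M. K., S. P. Tarasov, and L. G. Khachiyan (1980): ``The polynomial solvability of convex quadratic programming,'' \emph{USSR Computational Mathematics and Mathematical Physics}, 20(5), 223--228.

Mart\'{\i}nez, J. M. (1994): ``Local minimizers of quadratic functions on Euclidean balls and spheres,'' \emph{SIAM Journal on Optimization}, 4, 159--176.

Mor\'e, J. J., and D. C. Sorensen (1983): ``Computing a trust region step,'' \emph{SIAM Journal on Scientific and Statistical Computing}, 4, 553--572.

Motzkin, T. S., and E. G. Straus (1965): ``Maxima for graphs and a new proof of a theorem of Tur\'an,'' \emph{Canadian Journal of Mathematics}, 17, 533--540.

Neuman, E., and S. Tuschmann (2025): ``Stochastic graphon games with interventions,'' arXiv:2507.00561.

Pandit, P., and A. A. Kulkarni (2018): ``Refinement of the equilibrium of public goods games over networks: Efficiency and effort of specialized equilibria,'' \emph{Journal of Mathematical Economics}, 79, 125--139.

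Parise, F., and A. Ozdaglar (2023): ``Graphon games: A statistical framework for network games and interventions,'' \emph{Econometrica}, 91, 191--225.

\endgroup

\appendix
\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:id}]
Write $z=z(a)$. Then $F_\kappa(a)=-2\kappa\,a\cdot z+\|z_+\|^2$ and $Ma-\hb=\kappa a-z$. Hence
\[
(Ma-\hb)_i^2-\kappa^2a_i^2=-2\kappa a_iz_i+(z_i)_+^2+(z_i)_-^2 .
\]
Summing gives the first identity. For the second, use this equation when $a_i>0$, and $y_i(a)=-(z_i)_+$ when $a_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $P$ be the set of vectors that vanish off $R$ and are nonnegative on $T$. Let $Q(a)=\sum_{i\in R}(Ma-\hb)_i^2$. Any $a\in P$ near $a^*$ is admissible and leaves everyone outside $R$ blockaded. So $K(a)\le Q(a)$, with equality at $a^*$. Thus $a^*$ locally maximizes $w\|a\|^2$ on $\{a\in P:Q(a)\le C\}$.

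By Assumption \ref{a:nontriv}, $a^*\ne0$. If $Q(a^*)<C$, rescaling $a^*$ slightly would raise the objective. Hence $K(a^*)=C$, and Fact \ref{f:cost} gives $y^*=y(a^*)$.

We next check a constraint qualification: some $d\in P$ has $d\cdot\nabla Q(a^*)=2d\cdot M^\tr y^*<0$. Otherwise $M^\tr y^*$ is zero on $S$ and nonnegative on $T$. Then $y_i^*=\beta(G^\tr y^*)_i$ on $S$, $\beta(G^\tr y^*)_i\le y_i^*\le0$ on $T$, and $y_i^*=0$ elsewhere. So $|y^*|\le B^\tr|y^*|$, and Assumption \ref{a:rad} gives $y^*=0$, a contradiction.

The Karush--Kuhn--Tucker conditions therefore hold with some $\mu\ge0$:
\begin{equation}\label{e:kkt}
\mu(M^\tr y^*)_i=wa_i^*\quad(i\in S),\qquad \mu(M^\tr y^*)_j\ge0\quad(j\in T).
\end{equation}
Since $a^*\neq0$, we have $\mu>0$. This proves part 1. Restrict $a^*$ to $S$, and $y^*$ and $\hb$ to $R$. Then $\mu H^\tr y^*=wa^*$ and $Ha^*=\hb+y^*$, so $\mu HH^\tr y^*=w(\hb+y^*)$. Taking inner products with $v^\ell$ proves part 2.

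Now vary only the coordinates in $S$, along the surface $Q=C$. Its normal $H^\tr y^*$ is nonzero. By the second-order necessary condition, $J=wI-\mu H^\tr H$ is negative semidefinite on a hyperplane. So at most one of its eigenvalues $w-\mu/\tilde\alpha_\ell$ is positive. Suppose $\cN_+=\emptyset$ and $d^\tr Jd>0$ for some $d$. After a perturbation, $d\cdot M^\tr y^*\ne0$, so $Q(a^*+td)=C$ for some $t\ne0$. Welfare at this profile exceeds the optimum by $t^2d^\tr Jd$, which is impossible. This proves part 3. An example of the exception follows the proof of Corollary \ref{c:range}.
\end{proof}

From here until the proof of Proposition \ref{p:other}, $\beta<0$ and $w=1$. Under Property B, putting $B'=B/(1+\kappa)$, we have for $\kappa\ge0$
\begin{equation}\label{e:pos}
(1+\kappa)(M+\kappa I)^{-1}\hb=\sum_{k\ge0}(B')^{2k}(\hb-B'\hb)\ge0,
\end{equation}
with strict inequality in every entry if $\kappa>0$.

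\begin{proof}[Proof of Theorem \ref{t:small}]
\emph{Optimality.} Write $a=a(\kappa)$ and $z=z(a)$. Differentiating,
\[
s:=\tfrac12\nabla F_\kappa(a)=\kappa\hb-2\kappa z-(M-\kappa I)z_+=\kappa\hb-(1+\kappa)z_+-Bz_++2\kappa z_- .
\]
At the minimizer, $s\ge0$ and $s_ia_i=0$ for all $i$. If $z_i>0$, then $s_i\ge0$ gives $(1+\kappa)z_i\le\kappa\hb_i$. Thus $z_+\le\kappa\hb/(1+\kappa)$. If $z_i\le0$, Property B now gives
\[
s_i\ge\kappa\hb_i-\frac{\kappa}{1+\kappa}(B\hb)_i>0,
\]
so $a_i=0$. By Lemma \ref{l:id}, $L_\kappa(a)=F_\kappa(a)$. Since $L_\kappa\ge F_\kappa$ on the orthant, $a$ is the unique minimizer of $L_\kappa$. Any other profile costing at most $C(\kappa)$ therefore has a smaller norm. With Fact \ref{f:cost}, this proves that $y=y(a)$ is the unique optimum.

The function $K$ is differentiable in the active coordinates, so
\begin{equation}\label{e:foc}
(My)_i=\kappa^2a_i\quad\text{whenever }a_i>0 .
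\end{equation}
The status quo equilibrium costs nothing, so $L_\kappa(a)\le0<L_\kappa(0)$ and $a\ne0$. Comparing (\ref{e:foc}) with (\ref{e:kkt}) gives $\mu=\kappa^{-2}$.

\emph{The budget.} Strong convexity, which is locally uniform in $\kappa$, makes $a(\kappa)$ continuous. So $C(\kappa)=F_\kappa(a(\kappa))+\kappa^2\|a(\kappa)\|^2$ is continuous. Let $\kappa<\kappa'$ and $a'=a(\kappa')$. Adding the inequalities $L_\kappa(a)\le L_\kappa(a')$ and $L_{\kappa'}(a')\le L_{\kappa'}(a)$ gives $\|a\|\le\|a'\|$. The first of them then gives $C(\kappa)\le C(\kappa')$. Equality would force $a=a'$ by uniqueness, contradicting (\ref{e:foc}).

Write $C=C(\kappa)$. Since $0\le a\le(\hb+y)_+$ and $L_\kappa(a)\le0$,
\begin{equation}\label{e:up}
\sqrt C\le\kappa\|a\|\le\kappa(\sqrt C+\|\hb\|).
\end{equation}
This shows that $C(\kappa)\to0$ as $\kappa\to0$, and gives the upper bound on $C_0$.

For the lower bound, note that $M$ has operator norm $\alpha_1^{-1/2}$. By (\ref{e:pos}), the intervention $\sqrt C\,\hb/\|\hb\|$ induces the profile $(1+\sqrt C/\|\hb\|)M^{-1}\hb$. So $\|a\|\ge\sqrt{\alpha_1}(\sqrt C+\|\hb\|)$. By (\ref{e:foc}), $\kappa^2\|a\|\le\sqrt{C/\alpha_1}$. Hence $\kappa^2\alpha_1(\sqrt C+\|\hb\|)\le\sqrt C$. Let $\kappa^2\to1/\alpha_n$.
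\end{proof}

The next lemma is used several times. Let $q_\kappa(a)=\|Ma-\hb\|^2-\kappa^2\|a\|^2$. For $\kappa\le\kappa_0$ this quadratic is convex, and its minimizers over $\R^n$ are the solutions of
\begin{equation}\label{e:lin}
(M^2-\kappa^2I)\bar a=M\hb .
\end{equation}

\begin{lemma}\label{l:cert}
Suppose Property B holds, $0<\kappa\le\kappa_0$, and $\bar a\in\R^n$ solves (\ref{e:lin}). Then for all $a\ge0$,
\[
L_\kappa(a)\ge q_\kappa(\bar a)+2\kappa\,(a-\bar a)^\tr(M-\kappa I)(a-\bar a).
\]
If $\bar a\ge0$, then $\bar a$ minimizes $L_\kappa$.
\end{lemma}

\begin{proof}
By (\ref{e:lin}), $(M+\kappa I)z(\bar a)=\kappa\hb$, so $z(\bar a)>0$ by (\ref{e:pos}). By Lemma \ref{l:id}, $F_\kappa=q_\kappa$ near $\bar a$, and hence $\nabla F_\kappa(\bar a)=0$. The function $F_\kappa(a)-2\kappa(a-\bar a)^\tr(M-\kappa I)(a-\bar a)$ is convex and stationary at $\bar a$, so it is at least $q_\kappa(\bar a)$. Finally, $F_\kappa\le L_\kappa\le q_\kappa$ on the orthant.
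\end{proof}

\begin{proof}[Proof of Corollary \ref{c:range}]
Let $\bar a$ be an optimal profile in the unrestricted problem. By (\ref{e:kkt}) and parts 1 and 3 of Theorem \ref{t:general}, it satisfies $\|M\bar a-\hb\|^2=C$ and solves (\ref{e:lin}) with $\kappa=\mu^{-1/2}\le\kappa_0$. If $a\ge0$ and $K(a)\le C$, Lemma \ref{l:cert} gives $\|a\|\le\|\bar a\|$. Equality requires $(M-\kappa I)(a-\bar a)=0$. In that case $a$ also solves (\ref{e:lin}), so $q_\kappa(a)=q_\kappa(\bar a)$ and $\|Ma-\hb\|^2=C$. Thus $a$ is an unrestricted optimum. Conversely, a nonnegative unrestricted optimum is feasible in (IT), and hence optimal. The interventions agree because $K(a)=C=\|Ma-\hb\|^2$ forces $y(a)=Ma-\hb$.
\end{proof}

\begin{proof}[The exception in Theorem \ref{t:general}]
Take the path on three nodes with $\beta=-1/(3\sqrt2)$ and $\hb=(1,2\sqrt2,3)$. Property B holds and $\kappa_0=2/3$. The vector $d=(1,-\sqrt2,1)$ spans the last eigenspace, and $\hb\cdot d=0$. At $\kappa_0$, the solutions of (\ref{e:lin}) are $a^t=(1/5,2\sqrt2,19/5)+td$. At the budget $C=\|Ma^1-\hb\|^2$, the unrestricted optima are $a^1$ and $a^{-1}$. The first is positive and the second has a negative entry. By Corollary \ref{c:range}, $a^1$ is the unique optimum of (IT), and its intervention has $y^*\cdot d>0$.

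Replace $\hb$ by $\hb-\epsilon d$. For small $\epsilon>0$, the maximum theorem shows that everyone is still active at the optimum and $y^*\cdot d>0$. Now $\hb\cdot d<0$, so (\ref{e:main}) gives $\mu<\alpha_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $A$ be the zero--one matrix of links, so that $B\ge\gamma A$. We use a weighted form of the Motzkin--Straus inequality (see also Gibbons et al., 1997):
\begin{equation}\label{e:ms}
\phi(x):=2\hb\cdot x-\|x\|^2-x^\tr Ax\le\omega^2\qquad\text{for all }x\ge0 .
\end{equation}
To prove it, take a maximizer with minimal support $S$. If $i,j\in S$ are linked, $\phi$ is affine along transfers between $x_i$ and $x_j$. One of these coordinates can then be brought to zero without lowering $\phi$, contradicting minimality. So $S$ is independent, and $\phi(x)=\|\hb_S\|^2-\|x-\hb_S\|^2\le\omega^2$.

\emph{Upper bound and uniqueness.} Let $\theta=1+\sqrt C/\omega$, so that $C\ge\bar C$ means $\theta\gamma\ge1$. In this step we assume only $2\theta\gamma>1$. Let a feasible $y$ induce a profile $a$ with $r=\|a\|\ge\sqrt C+\omega=\theta\omega$. The equilibrium conditions give
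\begin{equation}\label{e:energy}
r^2+a^\tr Ba-\hb\cdot a=a\cdot y\le r\sqrt C .
\end{equation}
Since $\sqrt C\le r-\omega$, the vector $x=\omega a/r$ satisfies $\hb\cdot x-(r/\omega)\,x^\tr Bx\ge\omega^2$. Therefore
\[
\omega^2\le2\hb\cdot x-\|x\|^2-2(r/\omega)\,x^\tr Bx\le\phi(x)-(2\theta\gamma-1)\,x^\tr Ax\le\omega^2 .
\]
All the inequalities used must be equalities. So the support $S$ of $x$ is independent, $x=\hb_S$, and $\|\hb_S\|=\omega$. Moreover $r=\theta\omega$ and $y=\sqrt C\,a/r$. Thus $a=\theta\hb_S$ and $y=\sqrt C\,\hb_S/\omega$.

\emph{Attainment.} Let $\theta\gamma\ge1$ and let $S$ be any maximum-weight independent set. Put $a=\theta\hb_S$ and $y=(\theta-1)\hb_S$. Members of $S$ have no active neighbors and are best responding. For $j\notin S$, let $S_j$ be the set of her neighbors in $S$. Replacing $S_j$ by $j$ keeps the set independent, so $\hb_j^2\le\sum_{i\in S_j}\hb_i^2$. Hence
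\[
(Ba)_j\ge\theta\gamma\sum_{i\in S_j}\hb_i\ge\hb_j,
\]
and $a_j=0$ is a best response.

\emph{Sharpness.} Take two linked individuals with $\hb=(1,1)$, and let $1/2<\theta\gamma<1$. By the first step, welfare $(\sqrt C+1)^2$ requires $a=(\theta,0)$ and $y=(\sqrt C,0)$, up to relabeling. But the second individual's best response is then $1-\theta\gamma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:half}]
The first claim restates $(y^*)^\tr Gy^*=0$. In a connected bipartite network, $u^n$ is the Perron vector with its sign reversed on one side. As it is orthogonal to the Perron vector, each side carries half of its squared norm. Each side is independent, so $a^*(\pm u^n)=(\pm u^n)_+$. By continuity and homogeneity, $\|a^*(\hb\pm\sqrt Cu^n)\|^2/C\to1/2$. By Theorem \ref{t:large}, $V(C)/C\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:all}]
Inequality (\ref{e:energy}) holds for every feasible intervention. Writing $a=rx$ with $\|x\|=1$, it gives $r\le\Gamma(C)$.

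Now let $x$ attain $\Gamma=\Gamma(C)$, and put $a=\Gamma x$. Then $x$ minimizes $\Gamma(1+x^\tr Bx)-\hb\cdot x$ over nonnegative unit vectors, and the minimum is $\sqrt C$. So for some $\nu\in\R$, we have $2Ba-\hb+\nu x\ge0$, with equality on the support of $x$. On the support, $y_i(a)=(\Gamma-\nu/2)x_i-\hb_i/2$. Off the support, $(Ba)_i\ge\hb_i/2$, so $-\hb_i/2\le y_i(a)\le0$. Thus $y(a)$ is within distance $\|\hb\|/2$ of the line spanned by $x$. Since $x\cdot y(a)=x\cdot(Ma-\hb)=\sqrt C$, we get $K(a)\le C+\|\hb\|^2/4$.

For sharpness, take the complete network with $\hb=\one$, $\beta=-\delta$ and $\sqrt C=1/(2\delta)-1$. Fix $n$ and let $\delta\to0$, so that Property B holds. Choosing a coordinate vector shows that $\Gamma(C)\ge1/(2\delta)$. Apply Lemma \ref{l:cert} with $\kappa=\kappa_0=1-\delta$ and $\bar a=\sigma\one/(\sigma^2-\kappa^2)$, where $\sigma=1+(n-1)\delta$. Here $q_\kappa(\bar a)=-n\kappa^2/(\sigma^2-\kappa^2)$. So every $a\ge0$ with $\|a\|\ge\Gamma(C)$ has
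\[
K(a)\ge(1-\delta)^2\Big(\frac1{4\delta^2}-\frac1{\delta(2+(n-2)\delta)}\Big)=C+\frac{n-1}4+O(\delta).
\]
As $\|\hb\|^2=n$ and $n$ is arbitrary, no constant below $1/4$ works.
\end{proof}

\begin{proof}[Proof for Example \ref{x:bip}]
Here $\kappa_0=1-h$. The profiles in phase (i) solve (\ref{e:lin}) as $\kappa$ rises to $\kappa_0$, and those in phase (ii) solve it at $\kappa_0$. By Lemma \ref{l:cert}, each is optimal for the budget it uses.

Consider a candidate with $q=0$ and $p\ge(1+h)/(2h)$. Put
\[
t=(1-hp)_+,\qquad s=(p-1+t)/p,\qquad D=s+t(1+h-s).
\]
In phase (iii), $s=1-h$ and $D=1+h-2h^2p$. In phase (iv), $D=s=1-1/p$. In both cases $0<D/p\le2sh$ and $k:=2s-s^2-D/p>0$.

For any $a\ge0$, let $v=sa-t\one$. Inactive individuals have $v_i\le0$ and $y_i(a)\le(Ma-\one)_i$. So
\[
K(a)\ge2v\cdot(Ma-\one)-\|v\|^2=(2s-s^2)\|a\|^2+2s\,a^\tr Ba-2D\,\one\cdot a+n(2t-t^2).
\]
The matrix $I+B/h$ is positive semidefinite and has eigenvalue $2$ on $\one$. Since $a^\tr Ba\ge0$,
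\[
2s\,a^\tr Ba\ge\frac{D}{ph}\,a^\tr Ba\ge\frac Dp\Big(\frac2n(\one\cdot a)^2-\|a\|^2\Big).
\]
Hence $K(a)-k\|a\|^2$ is at least a constant plus $\frac{2D}{pn}(\one\cdot a-pn/2)^2$. At the candidate, all these inequalities are equalities and the square vanishes. So it is optimal for the budget it uses. Along the four phases, cost varies continuously from $0$ to $\infty$, so every budget is covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
\textbf{Part 1.} Minimizing $F_\kappa$ is a convex quadratic program: replace $z(a)_+$ by a variable constrained to be at least $0$ and at least $z(a)$. Rational convex quadratic programs can be solved exactly in polynomial time (Kozlov, Tarasov and Khachiyan, 1980).

Let $C=C(\kappa^*)$. A number $\kappa\in(0,1)$ is at most $\kappa^*$ if and only if $M-\kappa I$ is positive definite and $C(\kappa)\le C$. So bisection approximates $\kappa^*$ from below. For $\kappa\le\kappa^*$, the minimality of $a(\kappa^*)$ for $L_{\kappa^*}$ and of $a(\kappa)$ for $L_\kappa$ gives
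\[
\frac{C-C(\kappa)}{(\kappa^*)^2}\le V(C)-\|a(\kappa)\|^2\le\frac{C-C(\kappa)}{\kappa^2}.
\]
By (\ref{e:up}), $\kappa^*\ge\sqrt C/(\sqrt C+\|\hb\|)$. So polynomially many steps bring the two bounds within $2^{-k}$ of each other.

\medskip\noindent\textbf{Part 2.} Consider $m$ elements and $m$ triples of elements, with each element in exactly three triples. Deciding whether some of the triples form an exact cover, that is, a partition of the elements, is NP-complete (Gonzalez, 1985). Let $E$ be the element--triple incidence matrix. An exact cover is a zero--one solution of $Ex=\one$. Since $\one/3$ is a solution, there is no exact cover if $E$ is invertible. So assume that $E$ is singular.

Take one individual per triple, with network $E^\tr E-3I$, returns $\hb_i=3/8$, and $\beta=-1/12$. Add an isolated individual $0$ with $\hb_0=7p/16$, where $p$ is a positive integer. The nonzero rows of $B$ sum to $1/2$, so Assumption \ref{a:rad} and Property B hold. The matrix $M-\frac34I$ has diagonal blocks $1/4$ and $E^\tr E/12$, so $\kappa_0=3/4$.

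For $\kappa<\kappa_0$, the solution of (\ref{e:lin}) has entries $\hb_0/(1-\kappa^2)$ and $\frac9{16}/(\frac94-\kappa^2)$. It is positive, so it equals $a(\kappa)$ by Lemma \ref{l:cert}. Its limit is $\bar a=(p,\one/3)$, which solves (\ref{e:lin}) at $\kappa_0$. Thus $C_0=(9p/16)^2+m/64$. Set
\[
C=C_0+m/8,\qquad W=p^2+m/3,
\]
so that $C-\kappa_0^2W=q_{\kappa_0}(\bar a)$. Choose $p$, polynomially bounded in $m$, such that $C\le(1+\epsilon)C_0$.

If $x$ is an exact cover, then $a=(p,x)$ solves (\ref{e:lin}) at $\kappa_0$ and has $\|a\|^2=W$. So $K(a)\le\|Ma-\hb\|^2=C$, and $V(C)\ge W$.

Suppose there is no exact cover. We claim that $x\ge0$ and $Ex\le\one$ imply $\|x\|^2\le m/3-1/6$. Indeed, the triples with $x_i>1/2$ are disjoint, so they miss some element. The sum of $x_i^2$ over the triples containing that element is at most $1/2$. For any other element, it is at most $1$. Adding over elements gives $3\|x\|^2\le m-1/2$.

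Let $\tau=1/(200(p+m))$, and suppose $a=(a_0,x)\ge0$ has $K(a)\le C$ and $\|a\|^2\ge W-\tau^2$. Lemma \ref{l:cert} gives
\[
\tfrac14(a_0-p)^2+\tfrac1{12}\|Ex-\one\|^2\le\tfrac38\tau^2 .
\]
So $a_0\le p+3\tau$ and $Ex\le(1+3\tau)\one$. By the claim,
\[
\|a\|^2\le(p+3\tau)^2+(1+3\tau)^2(m/3-1/6)<W-\tau^2,
\]
a contradiction. Thus $V(C)<W-\tau^2$, and computing $V(C)$ decides whether an exact cover exists.

\medskip\noindent\textbf{Part 3.} Deciding whether a cubic graph has an independent set of size $j$ is NP-complete (Garey and Johnson, 1979, problem GT20). Take a cubic graph with vertex set $\cV$, $|\cV|=m\ge j$, and independence number $j^*$.

\emph{Construction.} Create individuals $v,v'$ for each vertex $v$, and $e,e'$ for each edge $e$. Link $v$ to $v'$, link $e$ to $e'$, and link $v$ to $e$ when $v\in e$. Let $\beta=-\delta$, where $\delta$ is a small rational number depending only on $\epsilon$. The spectral radius of $B$ is at most $4\delta$. Let $\eta$ be $1/m$ times a positive rational constant that is sufficiently small given $\delta$. Put
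\[
c=1-\delta^2-3\delta^4,\quad c'=\delta^2(1-\delta^2),\quad f=(1-2\delta^4)\eta,\quad \xi=(1-2\delta^2)f+c\eta,
\]
and $\Delta=c\eta^2-(1-\delta^2)f^2=(\delta^4+O(\delta^6))\eta^2$. For small $\delta$,
\begin{equation}\label{e:Delta}
0<\Delta\le\min\{c\eta^2/4,\ c'\eta^2/2\}.
\end{equation}
Define $a^\circ$ and $y^\circ$ by the first two rows below. The third row follows from them.
\[
\begin{array}{c|cccc}
&v&v'&e&e'\\\hline
a^\circ&0&(3-\xi/\delta)/\delta^2&0&(2/\delta-\delta)/\delta^2\\
y^\circ&0&3-\xi/\delta&-1&2/\delta\\
My^\circ-\delta^2a^\circ&-\xi&0&1&0
\end{array}
\]
Set $\hb=Ma^\circ-y^\circ-f\one_\cV$, where $\one_\cV$ indicates the individuals $v$. Then $\hb>0$ and $\|y^\circ\|=O(\delta^2)\|\hb\|$. At $a^\circ$, each $v$ is blockaded and each $e$ is deterred, so $y(a^\circ)=y^\circ$. We use $\kappa=\delta$ and write $L=L_\delta$ and $F=F_\delta$.

\emph{Lower bound.} We claim that $L(a)\ge L(a^\circ)-j^*\Delta$ for every $a\ge0$. We may assume $L(a)\le L(a^\circ)$. Let $d=a-a^\circ$, and note that all $d_v$ and $d_e$ are nonnegative. The vector $z(a^\circ)=\delta a^\circ-y^\circ-f\one_\cV$ equals $-f$ on $\cV$ and is positive elsewhere. By Lemma \ref{l:id}, $F(a^\circ)=L(a^\circ)$ and $\frac12\nabla F(a^\circ)=My^\circ-\delta^2a^\circ+\delta f\one_\cV$. Strong convexity gives
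\[
0\ge F(a)-F(a^\circ)\ge-2\xi\sqrt m\,\|d\|+2\delta(1-5\delta)\|d\|^2 .
\]
So $\|d\|$ is as small as we wish, by the choice of $\eta$. Hence all $v'$ and $e'$ are active at $a$, and no $e$ is blockaded. With $X=\{v\in\cV:a_v>0\}$, expanding $L$ gives
\begin{equation}\label{e:expand}
L(a)-L(a^\circ)\ge2\sum_ed_e-2\xi\sum_vd_v+\sum_{i\notin\cV}(Md)_i^2+\sum_{v\in X}\big(f+(Md)_v\big)^2-\delta^2\|d\|^2,
\end{equation}
with equality if the vertices outside $X$ remain blockaded.

For small $d$ and $f$, the right side increases in each $d_e$. We may therefore bound it below by setting every $d_e=0$. Then minimize it over the $d_{v'}$ and $d_{e'}$. The minimizers are
\begin{equation}\label{e:choice}
d_{v'}=-\delta(2d_v+f)\ \ (v\in X),\qquad d_{v'}=0\ \ (v\notin X),\qquad d_{e'}=-\delta^2\sum_{v\in e}d_v .
\end{equation}
Each $v\in X$ contributes $(d_v+f)^2-\delta^2(2d_v+f)^2-2\xi d_v$, and each edge $uv$ contributes $c'(d_u+d_v)^2$. Since the graph is cubic, the total is
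\begin{equation}\label{e:red}
\sum_{v\in X}\big[c(d_v-\eta)^2-\Delta\big]+2c'\sum_{\text{edges }uv}d_ud_v .
\end{equation}
Suppose $k_1$ vertices have $d_v\ge\eta/2$, and that they span $k_2$ edges. By (\ref{e:Delta}), expression (\ref{e:red}) is at least $-(k_1-k_2)\Delta$. Deleting an endpoint of each of these edges leaves an independent set, so $k_1-k_2\le j^*$. This proves the claim.

\emph{Reduction.} For an independent set $X$ of size $j$, put $d_v=\eta$ on $X$, $d_v=0$ off $X$, and $d_e=0$, and use (\ref{e:choice}). The vertices outside $X$ remain blockaded, so $L(a)=L(a^\circ)-j\Delta$. Each vertex of $X$ changes cost by the same explicit amount, and likewise welfare. So cost and welfare are affine functions $C_j$ and $W_j$ of $j$, which can be computed without knowing whether $X$ exists. They satisfy
\[
C_j-\delta^2W_j=L(a^\circ)-j\Delta,
\]
and $0<C_j\le2\|y^\circ\|^2\le\epsilon\|\hb\|^2$ for small $\delta$ and $\eta$. If $j^*\ge j$, then $V(C_j)\ge W_j$. If $j^*<j$, the lower bound gives $V(C_j)\le W_j-\Delta/\delta^2$. This gap is inverse polynomial in $m$.
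\end{proof}

\begin{proof}[Proof of Proposition \ref{p:other}]
\textbf{Part 1.} Here $M^{-1}=\sum_kB^k\ge I$ entrywise. In either game, the equilibrium after $y$ satisfies $|a|\le|\hb+y|+B|a|$. So $|a|\le M^{-1}(\hb+|y|)$, strictly in coordinate $i$ if $y_i<0$. The right side is the equilibrium after $|y|$ in both games. Thus optimal interventions are nonnegative in both problems, and on such interventions the problems coincide.

\medskip\noindent\textbf{Part 2.} The equilibrium after $y$ satisfies $\hb-Ma\le-y$, so it lies in the stated set when $y$ is feasible. Conversely, take $a$ in that set and let $y=-(\hb-Ma)_+$. Then $y$ is feasible and $(\hb+y+Ba)_+\le a$. Iterating the monotone best-response map from $a$ gives $0\le a^*(\hb+y)\le a$. So the unique point of least norm is the optimal equilibrium.

\medskip\noindent\textbf{Part 3.} Let $y$ be optimal and $a$ its equilibrium. Take $S,T,R,\mu$ from Theorem \ref{t:general} and put $\kappa=\mu^{-1/2}$. With $\mathrm i=\sqrt{-1}$, define
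\[
p_j=\frac{a_j+\mathrm i\,y_j/\kappa}{\hb_j},\qquad m_j=\frac1{\hb_j}\sum_kB_{jk}\hb_k\,p_k,\qquad \zeta=\frac1{2+\mathrm i\kappa}.
\]
For $j\in R$ we have $(Ma)_j=\hb_j+y_j$. Together with (\ref{e:kkt}), this gives $(1+\mathrm i\kappa)p_j+m_j=1+\mathrm i\sigma_j$, where $\sigma_j=0$ on $S$ and $\sigma_j\ge0$ on $T$. Equivalently,
\[
m_j-\zeta=-(1+\mathrm i\kappa)(p_j-\zeta)+\mathrm i\sigma_j .
\]
For $j\in T$, we have $p_j=-\mathrm it$ with $t\ge0$. The first term on the right then has imaginary part $t+\kappa/(4+\kappa^2)>0$. Therefore
\[
|m_j-\zeta|\ge\sqrt{1+\kappa^2}\,|p_j-\zeta|\qquad\text{for all }j\in R .
\]
Let $D$ be the largest of $|\zeta|$ and the numbers $|p_j-\zeta|$. By Property B, $m_j$ is a convex combination of $0$ and the $p_k$, so $|m_j-\zeta|\le D$. Thus $|p_j-\zeta|\le D/\sqrt{1+\kappa^2}$ on $R$, while $p_j=0$ off $R$. It follows that $D=|\zeta|$, and for $j\in R$,
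\[
\Big|\frac{a_j}{\hb_j}-\frac2{4+\kappa^2}\Big|\le\frac1{\sqrt{(4+\kappa^2)(1+\kappa^2)}}<\frac2{4+\kappa^2}.
\]
So $0<a_j<\hb_j$ on $R$, and no one is deterred. Also $Ba\le B\hb\le\hb$, so no one is blockaded.

Hence $y=Ma-\hb$, $\|y\|^2=C$ and $My=-\kappa^2a$. So $a$ is the unique minimizer over $\R^n$ of the strictly convex function $\|Ma-\hb\|^2+\kappa^2\|a\|^2$. It is therefore the unique optimal profile of the unrestricted problem.
\end{proof}

\end{document}
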